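\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{The Chow rings of real generalized Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the integral Chow ring of every flag variety of every real
semisimple group. It is an explicit subquotient of a square--zero extension
of the Chow ring of the complex flag variety. This removes, over $\R$, the
restriction to split groups from the theorems of Duan and Zhao on
generalized Grassmannians. Several of the rings are written out, among them
that of the compact form of $E_8/E_7\cdot S^1$. We also obtain the mod $2$
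Betti numbers of the symmetric space $EIX$.

\begin{description}
\item 2020 Mathematics Subject Classification: 14M15; 14C15; 57T15.
\end{description}
\end{abstract}

\section{Introduction}

Let $G$ be a simply connected semisimple algebraic group over $\R$ with
simple roots $\Delta$, and let $\sigma$ be the involution of the Dynkin
diagram given by complex conjugation. A $\sigma$--stable subset
$\Theta\subset\Delta$ defines the real variety $X=X_\Theta$ of parabolic
subgroups whose Levi factor has simple roots $\Theta$. We call $X$ a
\textsl{real flag variety}, and a \textsl{real generalized Grassmannian} if
$\Delta\setminus\Theta$ is a single root. Its complexification is written
$\bar X$.

Duan and Zhao presented the Chow ring $A^*(\bar X)$ by Schubert classes for
seven exceptional Grassmannians [DZ$_1$, Theorems 1--7], and later for the
complete flag varieties [DZ$_2$]. This is also the Chow ring of $X$ when $G$
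is split. For the other real forms, in particular for the compact group,
the map $A^*(X)\to A^*(\bar X)$ is in general neither injective nor
surjective. The ring $A^*(X)$ has been known in special families, chiefly
quadrics and some complete flag varieties (see \S7.1).

We compute $A^*(X)$ for all $G$ and all $\Theta$. The input is Schubert
calculus over $\C$ and the Satake diagram of $G$. The method has two steps:

\begin{quote}
a) thickening $A^*(\bar X)$ by means of Steenrod operations;

b) cutting out a subring of the thickening by congruences.
\end{quote}

Write $\Ch=A^*/2$, and let $P^k$ be the Steenrod operation of degree $k$ on
$\Ch(\bar X)$, that is, $Sq^{2k}$. The Milnor derivations are $q_1=P^1$ and
$q_{i+1}=[P^{2^i},q_i]$. Take variables $\eps_i$ ($i\geq1$) of degree
$1-2^i$ with all products $\eps_i\eps_j=0$. The thickening in a) is the ring

\begin{enumerate}
\item[(1.1)] $\tilde A(X)=\{x_0+\sum\eps_ix_i\mid x_0,x_i\in A^*(\bar X),\
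x_i\equiv q_i(x_0)\bmod 2\}$.
\end{enumerate}

\noindent It contains the elements $v_i=2\eps_i$.

Let $K_n$ be the function field of the real quadric
$x_1^2+\cdots+x_{2^n}^2=0$, so that $K_1=\C$, and put $K_\infty=\R$ and
$b_n=2^{n-1}-1$. Let $\Theta_n\subset\Delta$ be the set of simple roots of
the anisotropic kernel of $G$ over $K_n$; Lemma 1 lists these sets. Call
$n\geq2$ a \textsl{jump} if $\Theta_n\neq\Theta_{n+1}$. For a jump $n$ put
$X_n=X_{\Theta_n}$. This variety carries two pieces of data.

First, each $\sigma$--orbit $j$ in $\Delta\setminus\Theta_n$ gives a
projection $p:X_n\to X_{\Theta_n\cup j}$ and an operator on $\tilde A(X_n)$,

\begin{enumerate}
\item[(1.2)] $D_j(x)=p^*p_*\big(x\,(1-\sum\eps_iN_{2^i-1}(T_p))\big)$.
\end{enumerate}

\noindent Here $T_p$ is the relative tangent bundle and $N_k$ is the sum of
the $k^{th}$ powers of the Chern roots.

Second, there is a linear form $\gamma_n:A^*(\bar X_n)\to\F_2$, supported in
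degree $b_n$, which is specified in \S4. For $n=2$ it distinguishes
quaternionic weights from real ones. If $n\geq3$ and $G$ is simple and split
over $K_n$, it is the unique nonzero form that vanishes on decomposable
classes.

\head{Theorem 1.} \textsl{Let $X=X_\Theta$ be any real flag variety. Let $B$
be the set of $\sigma$--invariant $x\in\tilde A(X)$ with the following
property. For every jump $n$ with $\Theta_n\subset\Theta$, and every element
$z=z_0+\sum\eps_iz_i$ obtained by pulling $x$ back to $X_n$ and applying a
(possibly empty) sequence of the operators $D_j$,}

\begin{quote}
$\gamma_n(z_0)=0$ \textsl{and} $\gamma_n(z_i/2)=0$ \textsl{for} $i\geq n-1$.
\end{quote}

\noindent\textsl{Then $B$ is a subring of $\tilde A(X)$, and as graded rings}

\begin{quote}
$A^*(X)\cong B/(v_1B+v_2B+\cdots)$.
\end{quote}

The component of $z_i$ in degree $b_n$ is divisible by $2$ for $i\geq n-1$,
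by (1.1), so the conditions make sense. If $G$ is split there are no
conditions, and one recovers $A^*(\bar X)$.

Let $V_n\subset\Ch(\bar X)$ be the image of $\Ch(X_{K_n})$. Let
$p_n(\tau)=\sum\tau^{\dim C}$, the sum being over the relative Bruhat cells
$C$ of $X$ over $K_n$ (\S2.2), and put $m_n=(p_n-p_{n+1})/(1+\tau^{b_n})$.

\head{Theorem 2.} \textsl{The torsion ideal of $A^*(X)$ has square zero. As
an $A^*(X)$--module it is $\bigoplus_{i\geq1}v_i\cdot(V_{i+2}/V_\infty)$. It
is an $\F_2$--vector space with Poincar\'e polynomial}

\begin{quote}
$\sum_{n\geq3}m_n(\tau)\sum_{1\leq i\leq n-2}\tau^{2^{n-1}-2^i}$.
\end{quote}

When a single jump is involved the answer is shorter. Write $s_w$ for the
Schubert class of degree $l(w)$, as in [DZ$_1$].

\head{Theorem 3.} \textsl{Suppose that $n$ is a jump, $G$ is split over
$K_n$, and $m_k=0$ for $k>n$. Define $\xi:A^*(\bar X)\to\Ch(\bar X)$ by
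$\xi(s_w)=\sum\gamma_n(s_u)s_v$, summed over $w=uv$ with $l(w)=l(u)+l(v)$.
Then $V_\infty=(\ker\xi)/2A^*(\bar X)$, and}
\[
A^*(X)\cong\frac{\{x_0+\sum_{i\leq n-2}\eps_ix_i\mid \xi(x_0)=0,\
x_i\equiv q_i(x_0)\bmod 2\}}{\{2\sum_{i\leq n-2}\eps_iz_i\mid\xi(z_i)=0\}}.
\]

The seven Grassmannians of [DZ$_1$] have seventeen non--split real forms.
Theorem 1 gives the Chow ring of each, and Theorem 3 applies to twelve of
them. The table lists them with the dimension of the torsion.

\begin{center}
\begin{tabular}{|l|l|}
\hline
$F_4/C_3\cdot S^1$ & $F_{4(-20)}$: 12;\ \ compact: 12\\ \hline
$F_4/B_3\cdot S^1$ & $F_{4(-20)}$: 11;\ \ compact: 14\\ \hline
$E_6/A_5\cdot S^1$ & $E_{6(2)}$: 0;\ \ $E_{6(-14)}$: 10;\ \ $E_{6(-26)}$: 36;\ \ compact: 16\\ \hline
$E_6/D_5\cdot S^1$ & $E_{6(-26)}$: 12\\ \hline
$E_7/E_6\cdot S^1$ & $E_{7(-25)}$: 24;\ \ $E_{7(-5)}$: 0;\ \ compact: 0\\ \hline
$E_7/D_6\cdot S^1$ & $E_{7(-25)}$: 60;\ \ $E_{7(-5)}$: 0;\ \ compact: 36\\ \hline
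$E_8/E_7\cdot S^1$ & $E_{8(-24)}$: 108;\ \ compact: 360\\ \hline
\end{tabular}
\end{center}

We write out four cases. Subscripts give degrees. The symbol $y_i$ denotes
the Schubert generator of [DZ$_1$], or a suitable class on $X$ restricting
to it.

\head{Theorem 4.} \textsl{For both non--split real forms of
$F_4/C_3\cdot S^1$,}

\begin{quote}
$A^*(X)=\Z[y_1,y_4,y_6,u_2]/\langle f_6,\ f_8-u_2y_6,\ f_{12},\ 2u_2,\
y_1^3u_2,\ u_2^2\rangle$,
\end{quote}

\noindent\textsl{where} $f_6=y_1^6-12y_1^2y_4+8y_6$;\ \
$f_8=3y_4^2-y_1^2y_6$;\ \ $f_{12}=y_6^2-y_4^3$.

\head{Theorem 5.} \textsl{For the compact form of $F_4/B_3\cdot S^1$, the
ring $A^*(X)$ is the quotient of $\Z[y_1,g_4,u_3,u_8,u_{12}]$ by}

\begin{quote}
$f_8,\ \ f_{12}-y_1^9u_3-u_{12},\ \ 2u_i,\ \ g_4u_i,\ \ u_iu_j,\ \
y_1^{12}u_3,\ \ y_1u_8,\ \ y_1u_{12}$,
\end{quote}

\noindent\textsl{where} $f_8=3g_4^2-4y_1^8$;\ \
$f_{12}=13g_4^3-13y_1^8g_4-5y_1^{12}$.

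\head{Theorem 6.} \textsl{For the compact form of $E_7/E_6\cdot S^1$, and
for the form with group $E_{7(-5)}$, the ring $A^*(X)$ is the subring of
$A^*(\bar X)$ generated by $2y_1$, $y_1^2$, $y_5-y_1^5$ and $y_9-y_1^9$.}

\head{Theorem 7.} \textsl{For the compact form of $E_8/E_7\cdot S^1$, the
ring $A^*(X)$ is the quotient of $\Z[y_1,y_6,y_{10},u_8,u_{12},u_{14}]$ by}

\begin{quote}
$f_{20}-u_{14}(y_6+y_1^6)-u_{12}y_1^2y_6-u_8(y_6^2+y_1^6y_6)$,

$f_{24}-u_{14}(y_{10}+y_1^{10})-u_{12}(y_6^2+y_1^2y_{10}+y_1^{12})-u_8y_1^6y_{10}$,

$f_{30},\ \ 2u_i,\ \ y_1^{15}u_i,\ \ u_iu_j$,
\end{quote}

\noindent\textsl{where, with}
$g=y_1^{15}-10y_1^9y_6+16y_1^5y_{10}+10y_1^3y_6^2$,

\begin{quote}
$f_{20}=3y_{10}^2+10y_1^2y_6^3+18y_1^4y_6y_{10}-y_1^5g-8y_1^8y_6^2+4y_1^{10}y_{10}-y_1^{14}y_6$;

$f_{24}=5y_6^4+30y_1^2y_6^2y_{10}+15y_1^4y_{10}^2-y_1^9g-5y_1^{12}y_6^2+y_1^{14}y_{10}$;

$f_{30}=g^2-2g(2y_1^3y_6^2+8y_1^5y_{10}-6y_1^9y_6+3y_1^{15})+4(y_6^5-8y_{10}^3$

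$\quad+\,3y_1^4y_6y_{10}^2-9y_1^{10}y_{10}^2-y_1^{12}y_6^3-2y_1^{14}y_6y_{10}+8y_1^{20}y_{10}+y_1^{24}y_6-y_1^{30})$.
\end{quote}

In \S2 we decompose the motive of $X$. The ring $\tilde A(X)$ is interpreted
in \S3, and the forms $\gamma_n$ are found in \S4. Theorems 1--3 are proved
in \S5 and Theorems 4--7 in \S6. Earlier work and the application to
symmetric spaces are discussed in \S7.

\section{Elements of real flag varieties}

\textbf{2.1. The anisotropic kernel.} For a field $K\supset\R$ let
$\nu(K)\in\{1,2,\ldots,\infty\}$ be the least $n$ for which the quadratic
form $2^n\langle1\rangle$ is isotropic, and hence hyperbolic, over $K$. By
theorems of Pfister and Springer, $\nu(K_n)=n$, and $\nu$ is unchanged by
extensions of odd degree [EKM].

\head{Lemma 1.} \textsl{The anisotropic kernel of $G_K$ has simple roots
$\Theta_{\nu(K)}$. The sets $\Theta_n$ increase with $n$ and equal
$\Theta_\infty$ for large $n$. Each is the union of the corresponding sets
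for the compact simple factors of the anisotropic kernel over $\R$. For
$n\geq2$ and the groups below, $G$ becomes isomorphic over $K_n$ to the
indicated real group $G'$, and $\Theta_n$ is the set of black vertices of
$G'$.}

\textsl{a) Let $G$ belong to a hermitian form of signature $(p,q)$ over
$\R$, $\C$ or $\mathbb H$, with $d=1,2,4$ respectively. If $2^n\leq d$ then
$G'$ is split. Otherwise $G'$ has signature $(r+s,r)$, where $s$ is the
distance from $p-q$ to $(2^n/d)\Z$.}

\textsl{b) For compact exceptional $G$ the group $G'$ is as follows, and it
is compact for $n\geq6$.}

\begin{center}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
 & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\ \hline
$n=2$ & split & split & $E_{6(2)}$ & split & split\\ \hline
$n=3$ & split & split & $E_{6(2)}$ & $E_{7(-5)}$ & split\\ \hline
$n=4,5$ & compact & $F_{4(-20)}$ & $E_{6(-14)}$ & $E_{7(-5)}$ & split\\ \hline
\end{tabular}
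\end{center}

\noindent\textbf{Proof.} The index of $G_K$ is determined by the indices
over $K$ of the simple factors of the real anisotropic kernel. So it is
enough to prove a) and b) over any $K$ with $\nu(K)=n$.

In a), if $2^n\leq d$ the division algebra splits over $K$. Otherwise
isometry and isotropy of hermitian forms are detected by their trace forms
(Jacobson). The claim follows because $2^n\langle1\rangle$ is hyperbolic and
$2^{n-1}\langle1\rangle$ is anisotropic.

The group $G_2$ is split or anisotropic according as the octonion norm
$8\langle1\rangle$ is isotropic or not. Reduced Albert algebras are
classified by their invariants $f_3,f_5$ [KMRT]. Hence the algebras of
octonionic hermitian matrices of signatures $(3,0)$ and $(2,1)$ become
isomorphic when $n\leq5$. The Tits construction [T] with
$\R,\C,\mathbb H,\mathbb O$ gives the compact $F_4,E_6,E_7,E_8$ from the
first algebra. From the second it gives $F_{4(-20)}$, $E_{6(-14)}$,
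$E_{7(-5)}$ and the split $E_8$. The first three of these have kernels
$Spin(7)$, $SU(4)$ and $SU(2)^3$, so a) yields the table.

Conversely, if one of the four compact groups is isotropic over $K$, then so
is the compact $E_8$ containing it. The Rost invariant of this $E_8$
vanishes over $K_5$, hence over $\R$, since $(-1)^3\neq0$ in
$H^3(K_5,\Z/2)$. An isotropic $E_8$ comes from a cocycle in a product of
split simply connected groups of types $A$, $D_k$ ($k\leq7$), $E_6$, $E_7$,
with at most one factor not of type $A$. For these the Rost invariant has
trivial kernel [G]. So the compact $E_8$ is split over $K$. By Semenov's
theorem [S] this happens only if $n\leq5$.$\square$

\medskip

Thus $X(K)\neq\emptyset$ if and only if $\Theta_{\nu(K)}\subset\Theta$, and
this holds as soon as $X_K$ has a point of odd degree.

\head{2.2. Relative Schubert varieties.} Suppose $X(K)\neq\emptyset$ and let
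$P_0$ be a minimal parabolic subgroup of $G_K$. The $P_0$--orbits on $X_K$
which contain rational points are affine spaces $C_w$, indexed by cosets in
the relative Weyl group [BT]. These are the \textsl{relative Bruhat cells}.
If $X(K)=\emptyset$ there are none. Let $T(X_K)$ be the ring $\Ch(X_K)$
modulo the \textsl{numerically trivial} classes, those $x$ with
$\deg(xy)=0$ in $\F_2$ for all $y\in\Ch(X_K)$.

\head{Lemma 2.} \textsl{The ring $T(X_K)$ has a basis dual to the cycles
$[\bar C_w]$. If $n$ is a jump and a homogeneous class
$x\in\Ch(X_{K_n})$ is not numerically trivial, then some composite of the
operators $p^*p_*$ of (1.2) sends its pull--back on $X_n$ to $1$.}

\noindent\textbf{Proof.} By localization, $\Ch(X_K)$ is spanned by the
$[\bar C_w]$ and by subvarieties $Z$ whose generic point lies in no $C_w$.
By Lemma 1 every point of odd degree lies in some $C_w$. So a dense open
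subset of $Z$ has no such point. By the moving lemma a resolution of $Z$ has
no zero--cycle of odd degree, and $[Z]$ is numerically trivial. The closures
of the opposite cells are defined over $K$ and are dual to the $\bar C_w$.
This proves the first claim.

Choose $w$ with $\deg(x\cdot[\bar C_w])=1$. A relative reduced word
$j_1,\ldots,j_k$ for $w$ gives the Bott--Samelson resolution
$P_{j_1}\times^{P_0}\cdots\times^{P_0}P_{j_k}/P_0$ of $\bar C_w$.
Integration over it is the required composite.$\square$

\head{2.3. Rost motives.} We use Chow motives with coefficients in the
$2$--adic integers $\Z_2$. The twist $\{a\}$ raises degrees by $a$, and
morphisms act covariantly on $A^*$. The \textsl{Rost motive} $R_n$ is the
indecomposable summand of the quadric $2^n\langle1\rangle=0$ which contains
the unit class [R, EKM]. Its Chow group over $\C$ has a basis $e,f$ of
degrees $0,b_n$, with $e$ the unit class. Over $K$ it is a sum of two Tate
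motives if $\nu(K)\leq n$, and is indecomposable otherwise. In particular
$R_1$ is the motive of $\mathrm{Spec}\,\C$.

\head{Lemma 3.} \textsl{The motive $M(X)$ is a sum of Tate motives and of
motives $R_n\{a\}$. The multiplicity of $R_n\{a\}$ is the coefficient of
$\tau^a$ in $m_n$.}

\noindent\textbf{Proof.} First take coefficients in $\F_2$. The
\textsl{upper motive} $U(Y)$ of a flag variety $Y$ is its indecomposable
summand containing the unit class. By [Ka$_2$], every indecomposable summand
of $M(X)$ is a twist of $U(Y)$ for a flag variety $Y$ of $G$ over $\R$ or
over $\C$. The second case gives $R_1$. By [Ka$_1$], $U(Y)\cong U(Y')$ if
each variety has a point of odd degree over the function field of the other.
By Lemma 1, either $Y(\R)\neq\emptyset$, or there is an $n$ such that
$Y(K)\neq\emptyset$ exactly when $\nu(K)\leq n$. So $U(Y)$ is a Tate motive
or $R_n$. Decompositions and isomorphisms of such motives lift from $\F_2$
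to $\Z_2$ [SZ].

A homogeneous class fails to be numerically trivial exactly when it splits
off a Tate summand. So the numerically trivial classes over $K_n$ are those
of the summands $R_k\{a\}$ with $k<n$. By Lemma 2, $p_n-p_{n+1}$ is then the
contribution of the summands $R_n\{a\}$.$\square$

\section{The thickened Chow ring}

\textbf{3.1. A quotient of algebraic cobordism.} Let $\Omega^*$ be algebraic
cobordism and $\mathbb L$ its coefficient ring [LM]. For a smooth variety
$Y$ consider the ring map $\Omega^*(Y)\to A^*(Y)[\eps]$,

\begin{enumerate}
\item[(3.1)] $[\phi:Z\to Y]\mapsto
\phi_*\big(1+\sum\eps_iN_{2^i-1}(\phi^*T_Y-T_Z)\big)$.
\end{enumerate}

\noindent It is a truncation of the total Landweber--Novikov operation. By
Milnor's theorem the numbers $N_{2^i-1}$ of varieties of dimension $2^i-1$
generate $2\Z$. So (3.1) maps $\mathbb L$ onto
$\V=\Z\oplus\bigoplus\Z v_i$. Put $h^*=\Omega^*\otimes_{\mathbb L}\V$, and
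let $(v)\subset\V$ be the ideal of all $v_i$. Then $h^*(Y)/(v)=A^*(Y)$ [LM].

\head{Lemma 4.} \textsl{The map (3.1) identifies $h^*(\bar X)$ with
$\tilde A(X)$, and the operator $p^*p_*$ on $h^*(\bar X_n)$ with $D_j$.}

\noindent\textbf{Proof.} The $\V$--module $h^*(\bar X)$ is free on
resolutions $\phi$ of the Schubert varieties. By the Riemann--Roch formula
for Steenrod operations, the coefficient of $\eps_i$ in (3.1) is congruent
to $q_i(\phi_*1)$ modulo $2$. So these classes go to lifts of the Schubert
basis to $\tilde A(X)$, and any such lifts form a $\V$--basis. The second
claim is read off from (3.1).$\square$

\head{3.2. The rational classes.} Let $B_n=B_n(X)\subset\tilde A(X)$ be the
image of $h^*(X_{K_n})$. Taking norms shows that

\begin{enumerate}
\item[(3.2)] $2\tilde A(X)^\sigma\subset B_n\subset\tilde A(X)^\sigma$ for
$2\leq n\leq\infty$.
\end{enumerate}

\noindent So we may compute $B_n$ after tensoring with $\Z_2$.

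We use two results of Vishik and Yagita [VY]. Decompositions of Chow motives
lift to cobordism. For a non--split Rost motive $R_k$ with $k\geq2$,
restriction maps $\Omega^*(R_k)$ isomorphically onto
$\mathbb Le\oplus I_kf$. Here the ideal $I_k$ is generated by $2$ and by
varieties of dimensions $2^i-1$, $1\leq i\leq k-2$, whose Chern numbers are
even and whose number $N_{2^i-1}$ is $2$ modulo $4$. The image of $I_k$ in
$\V$ is $J_k=\langle2,v_1,\ldots,v_{k-2}\rangle$. Put $J_1=0$.

\head{Lemma 5.} \textsl{After tensoring with $\Z_2$, the module $B_n$ is a
direct sum over the summands of $M(X)$. A Tate summand contributes $\V$. A
summand $R_k\{a\}$ contributes $\V e\oplus J_kf$ if $k<n$, and
$\V e\oplus\V f$ if $k\geq n$. Moreover $B_2=\tilde A(X)^\sigma$ and
$A^*(X)=B_\infty/(v)B_\infty$.}

\noindent\textbf{Proof.} The description of $B_n$ follows from Lemma 3 and
the results just quoted. Conjugation acts trivially on every summand except
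the $R_1\{a\}$, where its invariants are $\V e$. This gives $B_2$.

The surjection $A^*(X)\to B_\infty/(v)B_\infty$ has its kernel inside that
of $A^*(X)\to A^*(\bar X)$, which is killed by $2$. So injectivity can be
checked on each $2$--adic summand. It is clear for Tate motives and $R_1$.
For $k\geq2$ it holds because $I_k\otimes_{\mathbb L}\Z$ and $J_k/(v)J_k$
are both $\Z\oplus(\Z/2)^{k-2}$.$\square$

\section{The linear forms $\gamma_n$}

\textbf{4.1. Definition.} Let $n$ be a jump. In this section $V_n$ and
$V_{n+1}$ refer to the variety $X_n$, and $T=T((X_n)_{K_n})$. Thus $T$ is
$V_n$ modulo the radical of its intersection form.

The variety $X_n$ has a point over $K_n$ and none over $K_{n+1}$. By Lemma 3
its motive is a sum of $R_k\{a\}$ with $k\leq n$, and the only summand with
$a=0$ is $R_n$. So $V_{n+1}$ is spanned by the classes $e$, and $V_n$ by
these and the classes $f$ of the summands $R_n\{a\}$. In particular
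$V_{n+1}=V_n$ in degrees below $b_n$, and $V_{n+1}$ is a hyperplane of $V_n$
in degree $b_n$.

\head{Definition 1.} $\gamma_n$ is any linear form on $\Ch^{b_n}(\bar X_n)$
whose kernel on $V_n^{b_n}$ is $V_{n+1}^{b_n}$.

\medskip

The subring $V_{n+1}$ contains the radical of $V_n$. Hence

\begin{enumerate}
\item[(4.1)] \textsl{$\gamma_n$ induces a nonzero form on $T^{b_n}$ which
vanishes on decomposable elements.}
\end{enumerate}

\noindent\textbf{4.2. Computing $\gamma_n$.} By Lemma 1, $X_2$ is the
complete flag variety. A $\sigma$--invariant weight is the class of a divisor
over $K$ exactly when its Tits algebra splits over $K$ [MT]. The algebra
$\mathbb H$ splits over $K_2$ but not over $K_3$. So on a
$\sigma$--invariant dominant weight, $\gamma_2$ is $0$ or $1$ according as
the irreducible representation is real or quaternionic.

\head{Lemma 6.} \textsl{If $G$ is absolutely simple and $n\geq3$, then $T$
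has at most one indecomposable generator in degree $b_n$. Hence (4.1)
determines $\gamma_n$ on $V_n$.}

\noindent\textbf{Proof.} By Lemma 1, $G$ becomes isomorphic over $K_n$ to a
real group $G'$ whose index is the same over $\R$ and over $K_n$. Either
$G'$ is split, or it belongs to a hermitian form, or it is $E_{6(2)}$ with
$n=3$, or it is one of $F_{4(-20)}$, $E_{6(-14)}$, $E_{7(-5)}$ with $n=5$.

If $G'$ is split, $T$ is the mod $2$ Chow ring of the complete flag variety.
Its generators of degree greater than $1$ have distinct degrees
[DZ$_2$, Theorem 1.2].

In general let $Y$ be the variety of minimal parabolic subgroups of $G'$.
Then $T=T(Y)$ by Lemma 2. The Borel--Haefliger ring map
$\Ch^*(Y)\to H^*(Y(\R);\F_2)$ respects degrees of zero--cycles [BH]. It is
onto, because the $C_w(\R)$ form a cell decomposition of $Y(\R)$ and have
algebraic dual classes. By Poincar\'e duality it identifies $T$ with
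$H^*(Y(\R);\F_2)$. Counting cells shows that projections between such
manifolds satisfy the Leray--Hirsch theorem. So the number of generators in
a given degree is at most the sum of those for the base and the fiber.

For a hermitian form of signature $(r+s,r)$, the manifold $Y(\R)$ fibers
over the Stiefel manifold of $r$--frames in $(r+s)$--space, whose generators
have distinct degrees. The fiber is the manifold of complete flags in
$r$--space, whose generators have degree $1$, $2$ or $4$. Since $b_n$ is odd
and at least $3$, the claim follows.

For $F_{4(-20)}$ we have $Y(\R)=S^{15}$. In the other three cases project to
the real points of $E_6/A_5\cdot S^1$ or $E_7/D_6\cdot S^1$. The relative
root multiplicities give the Poincar\'e polynomial of the base.

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
$G'$ & $b_n$ & base & fiber belongs to\\ \hline
$E_{6(2)}$ & 3 & $(1+\tau+\tau^2)(1+\tau^4)(1+\tau^6)(1+\tau^9)$ & $SU(3,3)$\\ \hline
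$E_{6(-14)}$ & 15 & $(1+\tau^6)(1+\tau^{15})$ & $SU(5,1)$\\ \hline
$E_{7(-5)}$ & 15 & $(1+\tau+\tau^2)(1+\tau^6)(1+\tau^{10})(1+\tau^{15})$ & $SO^*(12)$\\ \hline
\end{tabular}
\end{center}

\noindent In the first row the base has no class of degree $3$, and the
fiber was treated above. In the other rows the base has rank one in degree
$15$. The second fiber is $S^9$. The third is a bundle with
$12$--dimensional fiber over a manifold with Poincar\'e polynomial
$(1+\tau)(1+\tau^5)(1+\tau^9)$, whose top class is decomposable by duality.
So neither fiber has a generator of degree $15$.$\square$

\medskip

Finally let $G$ have several simple factors. Then $X_n$ is a product, and by
Lemma 2 the ring $T$ is the tensor product of the rings of the factors. By
(4.1) it is enough to know $\gamma_n$ on each factor. If $n$ is not a jump
for the factor, its ring $T$ is spanned by classes defined over $K_{n+1}$,
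so $\gamma_n$ vanishes on it. If $n$ is a jump, Lemma 1 shows that the
projection onto the factor has a rational section over $K_{n+1}$. A class is
then defined over $K_{n+1}$ exactly when its pull--back is, so $\gamma_n$
restricts to the form of that factor.

The proof below obtains $B_n$, and hence $V_n$ and $T$, from the forms
$\gamma_k$ with $k<n$. So all the $\gamma_n$ are found in turn by linear
algebra.

\section{Proofs of Theorems 1--3}

For a jump $n$ with $\Theta_n\subset\Theta$ let $\pi:X_n\to X$ be the
projection. Let $\partial$ run over the composites of the operators $p^*p_*$
on $\Ch(\bar X_n)$.

\head{Lemma 7.} \textsl{A class $x\in V_n(X)$ lies in $V_{n+1}(X)$ if and
only if $\gamma_n(\partial\pi^*x)=0$ for all $\partial$.}

\noindent\textbf{Proof.} The maps $\partial\pi^*$ are given by
correspondences over $\R$, so the condition is necessary. Conversely, we may
assume that $x=\sum f_\alpha$, summed over a nonempty set of summands
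$R_n\{a\}$ with the same $a$. We must find $\partial$ with
$\gamma_n(\partial\pi^*x)=1$.

Let $\iota:R_n\{a\}\to M(X)$ be the sum of the inclusions, so that
$\iota(f)=x$. The class $\iota(e)$ is not numerically trivial over $K_n$. By
Lemma 2 some $\partial$ satisfies $\partial\pi^*\iota(e)=1$. Follow
$\partial\pi^*\iota$ by the projection of $M(X_n)$ onto its summand $R_n$.
The result is an endomorphism of $R_n$ over $\R$ which fixes $e$ modulo $2$.
If it killed $f$ modulo $2$, then by Rost nilpotence [EKM] it would give a
nontrivial idempotent of the indecomposable motive $R_n$. So it fixes $f$.
Hence $\partial\pi^*x$ lies in $V_n(X_n)$ but not in $V_{n+1}(X_n)$, and it
has degree $b_n$.$\square$

\head{Proof of Theorem 1.} By Lemma 5 we must show that $B=B_\infty$. The
same lemma gives $B_2=\tilde A(X)^\sigma$ and $B_n=B_\infty$ for large $n$.
If $n\geq2$ is not a jump, or if $\Theta_n\not\subset\Theta$, then $m_n=0$
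and $B_{n+1}=B_n$. For the remaining $n$ we show that the conditions of the
theorem at $n$ cut $B_{n+1}$ out of $B_n$. Define

\begin{quote}
$\lambda:\tilde A(X_n)\to\V/J_n$,\quad
$\lambda(z)=\gamma_n(z_0)+\sum_{i\geq n-1}v_i\,\gamma_n(z_i/2)$.
\end{quote}

\noindent This map is $\V$--linear, since $v_iz=2\eps_iz_0$. The conditions
say that $\lambda(D\pi^*x)=0$ for all composites $D$ of the $D_j$.

The $\V$--module $B_{n+1}(X_n)$ is generated by lifts of Chow classes, hence
by $1$ and by homogeneous elements $z$ of positive degree. Clearly
$\lambda(1)=0$. For such a $z$ we have $\gamma_n(z_0)=0$ by Definition 1,
and $z_i$ has degree greater than $b_n$ for $i\geq n-1$. So $\lambda$
vanishes on $B_{n+1}(X_n)$. By Lemma 4 the maps $D\pi^*$ send $B_{n+1}(X)$
into $B_{n+1}(X_n)$. Hence the conditions are necessary.

By Lemma 5, $B_n/B_{n+1}$ is a free $\V/J_n$--module on the classes
$f_\alpha$ of the summands $R_n\{a\}$. Suppose that all $\lambda D\pi^*$
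vanish on
\[
\sum_\alpha\Big(c_\alpha+\sum_{i\geq n-1}c_{\alpha i}v_i\Big)f_\alpha,
\qquad c_\alpha,c_{\alpha i}\in\F_2 .
\]
Modulo $(v)$ these maps are the $\gamma_n\partial\pi^*$, so Lemma 7 gives
$c_\alpha=0$. Applying Lemma 7 again to the coefficient of each $v_i$ gives
$c_{\alpha i}=0$. Hence the conditions are sufficient.$\square$

\head{Proof of Theorem 2.} By Lemma 5 the torsion of $B/(v)B$ has the
$\F_2$--basis $v_if$, where $f$ belongs to a summand $R_n\{a\}$ with
$n\geq i+2$. These $f$ form a basis of $V_{i+2}/V_\infty$, and $v_if$ has
degree $a+2^{n-1}-2^i$. The products follow from $\eps_i\eps_j=0$.$\square$

\head{Proof of Theorem 3.} Here $X_n$ is the complete flag variety, and the
operators $p^*p_*$ are the divided differences. So the numbers
$\gamma_n(\partial\pi^*x)$ are the coefficients of $\xi(x)$, and Lemma 7
identifies $V_{n+1}=V_\infty$.

Only Tate motives and twists of $R_n$ occur in $M(X)$. By Lemma 5, setting
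$\eps_i=0$ for $i\geq n-1$ maps $B$ onto the numerator in the theorem, and
$(v)B$ onto the denominator. The kernel of this map lies in $(v)B$, because
$J_n\cap\Z v_i=2\Z v_i$ for $i\geq n-1$.$\square$

\section{Proofs of Theorems 4--7}

\textbf{6.1. Passing to generators and relations.} In the four cases
$\sigma=1$. So the image of $A^*(X)$ in $A^*(\bar X)$ is the preimage of
$V=V_\infty$, by (3.2).

Suppose that classes $z_1,\ldots,z_k$ generate this image and satisfy
relations $f_1,\ldots,f_k$ there. Suppose also that
$C=\Z[z]/\langle f_1,\ldots,f_k\rangle$ becomes $A^*(\bar X)$ after inverting
$2$, and that $C/2$ is finite. Then the $f_j$ form a regular sequence modulo
$2$, so $C$ has no $2$--torsion. Hence $C$ is $A^*(X)$ modulo torsion.

A presentation of $A^*(X)$ then consists of a presentation of the
square--zero module in Theorem 2, together with the torsion class taken by
each $f_j$. Let $z_a$ be represented in $B$ by
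$\tilde z_a=z_a+\sum\eps_i\hat q_i(z_a)$, where $\hat q_i(z_a)$ is an
integral lift of $q_i(z_a)$. Extend $\hat q_i$ to polynomials as a
derivation. The torsion class in question is

\begin{enumerate}
\item[(6.1)] $f_j(\tilde z)=\sum_iv_i\cdot\frac12\hat q_i(f_j)$.
\end{enumerate}

\noindent In the situation of Theorem 3 any lifts $\hat q_i(z_a)$,
$i\leq n-2$, may be used.

\head{6.2. Steenrod operations.} Write $[i_1,\ldots,i_r]$ for the Schubert
class with this reduced word, in Bourbaki's numbering. We need a special case
of the formula of [DZ$_3$]. Suppose that concatenating words for $u$ and $w$
gives a reduced word in which $w$ occurs as a reduced subword only once.
Then, with $P=\sum P^k$,

\begin{enumerate}
\item[(6.2)] \textsl{the coefficient of $s_{uw}$ in $P(s_w)$ equals that of
$s_u$ in $\prod(1+\beta)$,}
\end{enumerate}

\noindent where the product is over the roots $\beta>0$ with
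$w^{-1}\beta<0$. Indeed, on the Bott--Samelson manifold of $uw$ the class
$s_w$ is dual to a copy of the Bott--Samelson manifold of $u$, whose normal
bundle has these roots as weights up to sign. In particular the coefficient
of $s_{s_jw}$ in $P^1s_w$ is $\langle\rho-w\rho,\alpha_j^\vee\rangle$.

\head{Lemma 8.} \textsl{On $E_8/E_7\cdot S^1$ put $t=y_1=[8]$,
$x=y_6=[3,4,5,6,7,8]$ and $z=y_{10}=[1,5,4,2,3,4,5,6,7,8]$. Then}

\begin{quote}
$q_1x=tx+t^7$,\quad $q_2x=t^3x$,\quad $q_3x=tx^2+t^7x$;

$q_1z=tz+t^{11}$,\quad $q_2z=tx^2+t^3z+t^{13}$,\quad $q_3z=t^7z$.
\end{quote}

\noindent\textbf{Proof.} Abbreviate $[u,3,4,5,6,7,8]$ to $(u)$, so that
$z=(1542)$. Modulo $2$, Chevalley's formula gives

\begin{quote}
$t^7=(1)$,\quad $tx=(1)+(2)$,\quad $t^8=(12)$,\quad $t^2x=(42)$,

$t^{10}=(3142)+z$,\quad $t^4x=(3142)+(6542)$,

$t^{11}=(61542)$,\quad $tz=(31542)+(61542)$.
\end{quote}

\noindent For $x$ the roots in (6.2) are $\alpha_3+\cdots+\alpha_k$,
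$3\leq k\leq8$. We get $P^1x=(2)$ and $P^2x=(12)+(42)$, and $P^4x$ contains
$(6542)$ and $z$. For the last of these, the weights
$\omega_1,\omega_5,\omega_4,\omega_2$ restrict to classes $a,b,c,d$ with
$a^2=b^2=0$, $c^2=bc$, $d^2=cd$. The product in (6.2) is
\[
(1+a+c)(1+a+b+c+d)(1+a+b+d)(1+a+d)^3,
\]
and its part of degree $4$ is $abcd$. For $z$ we have
\[
\rho-w\rho=7\alpha_1+6\alpha_2+6\alpha_3+12\alpha_4+12\alpha_5+3\alpha_6+2\alpha_7+\alpha_8,
\]
so $P^1z=(31542)$.

It follows that $P^4x$ is $z+t^4x$ or $t^{10}+t^4x$. Consider the Adem
relation $P^2P^4x=x^2+P^5P^1x$. In the second case it would put $x^2$ in the
span of $t^{12}$ and $t^6x$, whereas $\Ch(\bar X)$ has no relation below
degree $15$ [DZ$_1$, Theorem 7]. So the first case holds, and the Adem
relation gives $P^2z$. Altogether

\begin{quote}
$P^1x=tx+t^7$,\quad $P^2x=t^2x+t^8$,\quad $P^4x=z+t^4x$,

$P^1z=tz+t^{11}$,\quad $P^2z=x^2+t^6x$.
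\end{quote}

\noindent The Cartan formula and $P^3=P^1P^2$ now give $q_2x$, $q_2z$ and
$q_3x$. Since $q_3$ commutes with $P^4$, we have
$q_3z=P^4q_3x+t^4q_3x=t^7z$.$\square$

\head{Proof of Theorem 4.} Let $y_3=[3,2,1]$, $y_4=[4,3,2,1]$ and
$y_6=[3,2,4,3,2,1]$. By [DZ$_1$, Theorem 1], $A^*(\bar X)$ is generated by
$y_1,y_3,y_4,y_6$ with relations $2y_3-y_1^3$, $2y_6+y_3^2-3y_1^2y_4$, $f_8$
and $f_{12}$. Theorem 3 applies with $n=3$, and $V$ has Poincar\'e
polynomial $m_3=(1+\tau+\tau^2)(1+\tau^4)(1+\tau^6)$.

Comparing ranks shows that $y_1,y_6\in V$. The class
$[4,3,2]=\omega_4(\omega_3-\omega_4)(\omega_2-\omega_3)$ is decomposable, so
$\xi(y_4)=0$. Hence $V=\F_2[y_1,y_4,y_6]/\langle y_1^3,f_8,f_{12}\rangle$ and
$\Ch(\bar X)=V\oplus Vy_3$. So \S6.1 applies to $y_1,y_4,y_6$ and
$f_6,f_8,f_{12}$, and the torsion is the free $V$--module on $u_2=v_1y_3$.

For $y_4$ and $y_6$ the number $\langle\rho-w\rho,\alpha_2^\vee\rangle$ is
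$-2$ and $-3$ respectively. Now $V^5$ is spanned by $y_1y_4=[2,4,3,2,1]$ and
$V^7$ by $y_1y_6$, and $V$ is stable under Steenrod operations. So
$q_1y_4=0$ and $q_1y_6=y_1y_6$. Modulo $2$, the polynomials $\hat q_1f_6$
and $\hat q_1f_{12}$ vanish and $\hat q_1f_8$ is $y_1^3y_6$. Since
$y_1^3=2y_3$, formula (6.1) gives the stated relations.$\square$

\head{Proof of Theorem 5.} By [DZ$_1$, Theorem 2],
$A^*(\bar X)=\Z[y_1,y_4]/\langle r_8,r_{12}\rangle$ with $r_8=3y_4^2-y_1^8$
and $r_{12}=26y_4^3-5y_1^{12}$. Here $m_3=\tau+\cdots+\tau^{11}$ and
$m_5=1$. So $V=\F_2[y_1]/\langle y_1^{12}\rangle$ and $V_3=\Ch(\bar X)$,
while $V_4=V_5$ is spanned by $V$ and the point class $y_1^{11}y_4$. By
Theorem 2 the torsion is generated by

\begin{quote}
$u_3=v_1y_4$,\quad $u_{12}=v_2y_1^{11}y_4$,\quad $u_8=v_3y_1^{11}y_4$,
\end{quote}

\noindent with the module relations stated.

Represent $y_1$ by any $\tilde y_1\in B$, and $g_4$ by $2\tilde y_4$, where
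$\tilde y_4\in\tilde A(X)$ lifts $y_4$. Since $y_4^2=g_4^2-y_1^8$, \S6.1
applies to $y_1,g_4$ and the relations $f_8=4r_8$ and
$f_{12}=r_{12}+26y_4r_8$. By (6.1) the class of $f_8$ is zero, and that of
$f_{12}$ is $\sum v_i\,q_i(y_1^8y_4)$.

The tangent weights of $\bar X$ are $\frac12(e_1\pm e_2\pm e_3\pm e_4)$,
$e_1$ and $e_1\pm e_k$ ($k=2,3,4$), with $e_1=y_1$ and $\sum e_k^2=0$. So
$N_1=11y_1$ and $N_3=-y_1^3$. By Wu's formula, the map $q_i$ into the top
degree is multiplication by $N_{2^i-1}$. Hence $q_1(y_1^{10}y_4)$ and
$q_2(y_1^8y_4)$ both equal the point class. The class of $f_{12}$ is
therefore $y_1^9u_3+u_{12}$.$\square$

\head{Proof of Theorem 6.} Theorem 3 applies with $n=2$, so there is no
torsion, and $\dim V=28$. The form $\gamma_2$ is nonzero on
$\omega_2,\omega_5,\omega_7$ and zero on the other fundamental weights. Here
$y_5=[2,4,5,6,7]$ and $y_9=[1,5,4,2,3,4,5,6,7]$. By Chevalley's formula the
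classes $y_1^2$, $y_5-y_1^5$, $y_9-y_1^9$ are congruent modulo $2$ to

\begin{quote}
$[6,7]$,\quad $[3,4,5,6,7]$,\quad $[3,1,4,2,3,4,5,6,7]$.
\end{quote}

\noindent None of these has a reduced word beginning with $2$, $5$ or $7$,
so they are killed by $\xi$. By [DZ$_1$, Theorem 5],
$\Ch(\bar X)=\F_2[y_1,y_5,y_9]/\langle y_1^{14},y_5^2,y_9^2\rangle$. In this
ring the three classes generate a subring of dimension $28$, which must be
$V$. Finally $A^*(\bar X)$ is spanned by $1$ and $y_1$ over the subring they
generate. So adjoining $2y_1$ gives the whole preimage of $V$.$\square$

\head{Proof of Theorem 7.} By [DZ$_1$, Theorem 7], $A^*(\bar X)$ is
generated by $y_1,y_6,y_{10},y_{15}$ with relations $2y_{15}-g$, $f_{20}$,
$f_{24}$ and $\frac14f_{30}$, where $g$ is replaced by $2y_{15}$ in the
last. Theorem 3 applies with $n=5$. Here $\dim V=120$, and $V$ contains all
classes of degree below $15$. Hence
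\[
V=\F_2[y_1,y_6,y_{10}]/\langle y_1^{15},f_{20},f_{24}\rangle,\qquad
\Ch(\bar X)=V\oplus Vy_{15}.
\]
So \S6.1 applies to $y_1,y_6,y_{10}$ and $f_{20},f_{24},f_{30}$. The torsion
is the free $V$--module on $u_{16-2^i}=v_iy_{15}$, $i=1,2,3$.

Take for $\hat q_i$ the polynomials of Lemma 8. Modulo $2$ and squares, the
polynomials $f_{20},f_{24},f_{30}$ are $y_1^{14}y_6$, $y_1^{14}y_{10}$ and
$0$. Also $g\equiv y_1^{15}$ modulo $2$. Therefore, as polynomials modulo
$2$,

\begin{quote}
$\hat q_if_{20}\equiv g\cdot q_i(y_6)/y_1$,\quad
$\hat q_if_{24}\equiv g\cdot q_i(y_{10})/y_1$,\quad $\hat q_if_{30}\equiv0$.
\end{quote}

\noindent Since $g=2y_{15}$, formula (6.1) and Lemma 8 give the stated
relations.$\square$

\section{Remarks}

\textbf{7.1. Relevant works.} The Chow groups of $R_n$ were found by Rost
[R]. The idea of recovering a Chow ring from the image of algebraic
cobordism in that of the split variety is due to Vishik and Yagita [VY].
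Yagita used it for excellent quadrics [Y$_1$], which include the real ones,
and for the mod $p$ Chow rings of versal complete flag varieties of several
groups, among them $G_2$ and $F_4$ [Y$_2$]. These are the closest earlier
results known to us.

When $G$ splits over the function field of $X$, the shape of the
decomposition in Lemma 3 follows from the $J$--invariant of Petrov, Semenov
and Zainoulline [PSZ], and for the compact $E_8$ from [S]. For
$F_4/B_3\cdot S^1$ it is due to MacDonald [M]. Recovering multiplicities from
Tate summands over field extensions is the principle of [DQ]. The map $\xi$
is a component of the coaction studied in [PS]. What is added here is the
criterion of Theorem 1, which gives the integral ring for every real group
and every parabolic type, also when different Rost motives occur together.

\head{7.2. Symmetric spaces.} Let $G$ be compact and simple, and let
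$\bar X$ be the orbit of the highest root line. Then $X(\C)$ is an
$S^2$--bundle over the quaternionic symmetric space $W$ of $G$, and
conjugation is antipodal on the fibers.

\head{Corollary.} \textsl{The mod $2$ Poincar\'e polynomial of $W$ is
$\sum_{n\geq1}m_n(\tau^2)(1-\tau^{2^n-1})/(1-\tau^3)$. For
$EIX=E_8/E_7\cdot SU(2)$ it is}
\[
\frac{(1-\tau^{30})(1-\tau^{31})(1-\tau^{40})(1-\tau^{48})}
{(1-\tau^{2})(1-\tau^{3})(1-\tau^{12})(1-\tau^{20})}.
\]

\noindent\textbf{Proof.} The mod $2$ \'etale cohomology of $X$ is the
cohomology of the quotient of $X(\C)$ by conjugation, and it splits
according to Lemma 3. For $n\geq2$ the Hochschild--Serre spectral sequence of
$R_n$ has two rows, $0$ and $2b_n$, each free over
$H^*(\R,\Z/2)=\F_2[w]$. Its abutment is finite, since the quadric has no
real points. So the cohomology of $R_n$ is
$\F_2[w]/\langle w^{2^n-1}\rangle$, and this holds for $n=1$ too. The
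quotient of $X(\C)$ is an $\R P^2$--bundle over $W$, and $w$ generates the
cohomology of the fiber. The Leray--Hirsch theorem gives the formula. For
$E_8$ only $m_5=p_1/(1+\tau^{15})$ is nonzero.$\square$

\medskip

The spaces $W$ of types $F_4$, $E_6$ and $E_7$ were studied in [IT, N]. We
know of no earlier computation for $EIX$.

\head{7.3. Limitations.} Theorem 1 gives the ring as a subquotient. We have
not sought minimal systems of generators and relations in general. No finite
presentation can be expected over arbitrary fields, since the Chow groups of
a quadric may have infinite torsion [KM].

\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}
\item[{[BH]}] A. Borel, A. Haefliger, La classe d'homologie fondamentale
d'un espace analytique, Bull. Soc. Math. France 89 (1961).

\item[{[BT]}] A. Borel, J. Tits, Groupes r\'eductifs, Publ. Math. IHES 27
(1965); Compl\'ements, ibid. 41 (1972).

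\item[{[DQ]}] C. De Clercq, A. Qu\'eguiner--Mathieu, Higher Tate traces of
Chow motives, preprint, 2023.

\item[{[DZ$_1$]}] H. Duan, X. Zhao, The Chow rings of generalized
Grassmannians, Found. Comput. Math. 10 (2010); arXiv: math/0511332.

\item[{[DZ$_2$]}] H. Duan, X. Zhao, Schubert presentation of the cohomology
ring of flag manifolds $G/T$, LMS J. Comput. Math. 18 (2015); arXiv:
0801.2444.

\item[{[DZ$_3$]}] H. Duan, X. Zhao, A unified formula for Steenrod
operations in flag manifolds, Compositio Math. 143 (2007).

\item[{[EKM]}] R. Elman, N. Karpenko, A. Merkurjev, The algebraic and
geometric theory of quadratic forms, Amer. Math. Soc., 2008.

\item[{[G]}] S. Garibaldi, The Rost invariant has trivial kernel for
quasi--split groups of low rank, Comment. Math. Helv. 76 (2001).

\item[{[IT]}] K. Ishitoya, H. Toda, On the cohomology of irreducible
symmetric spaces of exceptional type, J. Math. Kyoto Univ. 17 (1977).

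\item[{[Ka$_1$]}] N. Karpenko, Upper motives of algebraic groups and
incompressibility of Severi--Brauer varieties, J. Reine Angew. Math. 677
(2013).

\item[{[Ka$_2$]}] N. Karpenko, Upper motives of outer algebraic groups, in
Quadratic forms, linear algebraic groups, and cohomology, Springer, 2010.

\item[{[KM]}] N. Karpenko, A. Merkurjev, Chow groups of projective quadrics,
Leningrad Math. J. 2 (1991).

\item[{[KMRT]}] M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, The book of
involutions, Amer. Math. Soc., 1998.

\item[{[LM]}] M. Levine, F. Morel, Algebraic cobordism, Springer, 2007.

\item[{[M]}] M. MacDonald, Projective homogeneous varieties birational to
quadrics, Doc. Math. 14 (2009).

\item[{[MT]}] A. Merkurjev, J.-P. Tignol, The multipliers of similitudes and
the Brauer group of homogeneous varieties, J. Reine Angew. Math. 461 (1995).

\item[{[N]}] M. Nakagawa, The mod 2 cohomology ring of the symmetric space
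$EVI$, J. Math. Kyoto Univ. 41 (2001).

\item[{[PS]}] V. Petrov, N. Semenov, Hopf--theoretic approach to motives of
twisted flag varieties, Compositio Math. 157 (2021).

\item[{[PSZ]}] V. Petrov, N. Semenov, K. Zainoulline, $J$--invariant of
linear algebraic groups, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\item[{[R]}] M. Rost, Some new results on the Chow groups of quadrics,
preprint, 1990; The motive of a Pfister form, preprint, 1998.

\item[{[S]}] N. Semenov, Motivic construction of cohomological invariants,
Comment. Math. Helv. 91 (2016).

\item[{[SZ]}] N. Semenov, M. Zhykhovich, Integral motives, relative
Krull--Schmidt principle, and Maranda--type theorems, Math. Ann. 363 (2015).

\item[{[T]}] J. Tits, Alg\`ebres alternatives, alg\`ebres de Jordan et
alg\`ebres de Lie exceptionnelles I, Indag. Math. 28 (1966).

\item[{[VY]}] A. Vishik, N. Yagita, Algebraic cobordisms of a Pfister
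quadric, J. London Math. Soc. 76 (2007).

\item[{[Y$_1$]}] N. Yagita, Chow rings of excellent quadrics, J. Pure Appl.
Algebra 212 (2008).

\item[{[Y$_2$]}] N. Yagita, Chow rings of versal complete flag varieties,
J. Math. Soc. Japan 72 (2020).
\end{enumerate}

\end{document}
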